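\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\la{\lambda}
\def\ov{\overline}
\def\hx{\hat x}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[The second fundamental theorem over the integers]
{The second fundamental theorem for the orthogonal group over the integers}
\author{Claude}
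\date{Autonomous unpublished manuscript}

\begin{abstract}
We find defining relations for the ring of vector invariants of the
orthogonal group $O(n)$ of a quadratic form, for all $n$ and any number
of vectors. The result holds over every commutative ring, in particular
over $\Z$ and over fields of characteristic 2. The generators are the
quadratic invariants and the divided Pfaffians of Domokos and Frenkel.
The latter are the values of a trace on a generic Clifford algebra, and
all relations follow from five explicit families of identities for this
trace. We also find the relations for $SO(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a nondegenerate quadratic form, with polar form $b$, on an
$n$-dimensional vector space over an algebraically closed field. In
characteristic 0 the invariants of $m$ vectors $v_1,\dots,v_m$ under the
orthogonal group $O(n)$ are described by the two fundamental theorems of
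Weyl [W]. The first says that they are generated by the $b(v_i,v_j)$.
The second says that the relations are generated by the minors of size
$n+1$ of the matrix $(b(v_i,v_j))$. De Concini and Procesi [DP] used
standard tableaux to prove both theorems in every characteristic other
than 2. The prime 2 is likewise excluded from the versions for tensor
space [DH], [LZ], [BEG], and from Cliff's bideterminant basis [C] of the
coordinate ring of $O(n)$, which is defined over $\Z[1/2]$.

In characteristic 2 both theorems are false as stated. Domokos and
Frenkel [DF1], [DF2] proved that for $n\ge2$ there are indecomposable
invariants of arbitrarily large degree as $m$ grows. Their invariants
come from Pfaffians of the $b(v_i,v_j)$, $i<j$, on dividing by powers
of 2. Domokos [Do] later found minimal generators for $SO(4)$. (Richman
[Ri] allows characteristic 2, but for the group of the bilinear form
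$\sum y_iz_i$, which is then a different group.) We know of no earlier
description of the relations, for general $n$, in characteristic 2 or
over $\Z$.

Our main result is such a description, for all $n$ and $m$ and over every
commutative ring. Let $\nu=\lfloor n/2\rfloor$. For a set $I$ of $2k$ of
the vectors, let $\Pf_I$ be the corresponding Pfaffian. The invariants
$2^{\nu-k}\Pf_I$ are the values of a trace $\tau$ on the Clifford algebra
$U$ of the generic quadratic form in $m$ variables. We show in Theorems
\ref{main} and \ref{any-ring} that all relations among them and the
quadratic invariants follow from four families of identities which are
linear in $\tau$, and one formula for the product of two traces. When 2 is
inverted this reduces to Weyl's theorem. In characteristic 2 the relations
take the short form given in Corollary \ref{char2}. Theorem \ref{SO} gives
the relations for the special orthogonal group.

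We begin with bases of standard monomials for $U$ and for its tensor
product with the ring of invariants. These show that the invariants just
listed generate, which we must know before looking for relations. The
central problem is then to find the kernel of $\tau$. Rather than
straighten products of invariants, we pass to the right ideal of
endomorphisms of $U$ whose image lies in this kernel. Such endomorphisms
can be treated as differential operators. The symbols of our identities
turn out to imply the defining relations of the Schur modules, so that
ordinary straightening applies to them. As in [C], independence comes from
characteristic 0, and other coefficient rings are reached by base change.

With 2 invertible, generic Clifford algebras were used by Le Bruyn [LB] to
study $2\times2$ matrices. The decomposition of $U$ into Schur modules in
characteristic 0, and the identity of degree $n+1$ used below, appear in
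the work of Drensky and Koshlukov [DK]. The model for a second fundamental
theorem given by trace identities is the theorem of Procesi [P1] and
Razmyslov [Ra] on matrices, and our product formula is an integral form of
a Fierz identity. One of our four linear families resembles the extra
syzygies of Pfaffian ideals in characteristic 2 found by Kurano [Ku] and
Hashimoto [H]. The proofs below do not depend on these papers. We do not
claim that our list of relations is minimal.

\section{Preliminaries}

Fix positive integers $n$ and $m$, and put $\nu=\lfloor n/2\rfloor$. The
letters $I,J,H$ denote subsets of $\{1,\dots,m\}$. For an abelian group $M$
we write $M_\Q=\Q\otimes M$.

Let $V=V_n$ be the free abelian group with basis
$e_1,f_1,\dots,e_\nu,f_\nu$, followed by $e_0$ if $n$ is odd. Define
$$q\Bigl(y_0e_0+\sum_{i=1}^\nu(y_ie_i+z_if_i)\Bigr)
=y_0^2+\sum_{i=1}^\nu y_iz_i,$$
omitting $y_0$ if $n$ is even, and let $b(u,v)=q(u+v)-q(u)-q(v)$. Since
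$q(e_i+f_i)=1$, there is an isometric embedding of $V_k$ in $V_n$ for each
$k\le n$.

Let $O(n)$ be the group scheme over $\Z$ of automorphisms of $(V,q)$. Let
$SO(n)$ be the kernel of the determinant if $n$ is odd, and of the Dickson
invariant if $n$ is even. Then $SO(n)$ is split reductive. For $n$ odd,
$O(n)=SO(n)\times\mu_2$, where $\mu_2$ acts by scalars. For $n$ even,
$O(n)=SO(n)\rtimes\langle g\rangle$, where $g$ interchanges $e_1$ and
$f_1$. (See [Co, Appendix C].) Over an infinite field $K$, the invariants
of these group schemes are those of their groups of $K$-points, with one
exception. If $n$ is odd and $K$ has characteristic 2, then
$O(n,K)=SO(n,K)$, and this group is covered by Section 7.

Let $\Z[V^m]$ be the polynomial ring in the coordinates of $m$ vectors
$v_1,\dots,v_m$. Put
$$R=\Z[V^m]^{O(n)},\qquad S=\Z[V^m]^{SO(n)},$$
and let $D$ be the set of elements of $\Z[V^m]$ on which $O(n,\Q)$ acts by
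the determinant. The group schemes are flat, so each of $R,S,D$ is the
intersection of $\Z[V^m]$ with the corresponding space over $\Q$. We have
$S_\Q=R_\Q\oplus D_\Q$.

Let $P$ be the polynomial ring over $\Z$ in variables $q_i$ and $b_{ij}$,
where $1\le i\le m$ and $i<j\le m$. Put $b_{ji}=b_{ij}$ and $b_{ii}=2q_i$.
The {\em generic Clifford algebra} $U$ is the $P$-algebra with generators
$x_1,\dots,x_m$ and relations
$$x_i^2=q_i,\qquad x_ix_j+x_jx_i=b_{ij}.$$
It is a free $P$-module with basis $x_I=x_{i_1}\cdots x_{i_k}$, where
$I=\{i_1<\dots<i_k\}$. We grade it by $\deg x_i=1$, and call an element
even or odd according to its degree. Let $F$ be the $\Z$-span of the $x_i$.
The group scheme $GL(F)$ acts on $P$, $U$ and $\Z[V^m]$ by linear
substitutions of the $x_i$ and of the $v_i$.

Let $\partial_i$ be the $P$-linear odd derivation of $U$ such that
$\partial_ix_i=1$ and $\partial_ix_j=0$ for $j\ne i$. These operators
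anticommute and have square zero. Put
$$\partial_I=\partial_{i_k}\cdots\partial_{i_1},\qquad
\theta_i=\sum_jb_{ij}\partial_j,\qquad
\beta=\sum_{i<j}b_{ij}\partial_j\partial_i.$$
Let $\Pf_I$ be the Pfaffian of the alternating matrix whose entries above
the diagonal are the $b_{ij}$ with $i<j$ in $I$. Thus $\Pf_\emptyset=1$,
$\Pf_I=0$ if $|I|$ is odd, and $\exp\beta=\sum_I\Pf_I\partial_I$.

We identify $U_\Q$ with $P_\Q\otimes\bigwedge F$, writing
$y_1\wedge\dots\wedge y_k$ for the average of the $k!$ signed products of
$y_1,\dots,y_k\in F$. Thus $U_\Q=\bigoplus_kU^k$, where
$U^k=P_\Q\otimes\bigwedge^kF$, and $\partial_i$ becomes the usual
contraction. For $a\in U^k$ we have the standard formulas
\begin{equation}\label{mult}
x_ia=x_i\wedge a+\tfrac12\theta_ia,\qquad
(-1)^kax_i=x_i\wedge a-\tfrac12\theta_ia.
\end{equation}
Put $\hx_I=x_{i_1}\wedge\dots\wedge x_{i_k}$. If $\partial_ja=0$ for all
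$j\le i$, then $\beta(x_i\wedge a)=x_i\wedge\beta a+\theta_ia$. Induction
on $|I|$ therefore gives Wick's formula
\begin{equation}\label{wick}
x_I=\exp(\beta/2)\,\hx_I,\qquad
\hx_I=\sum_{|J|\ \rm even}(-2)^{-|J|/2}\Pf_J\partial_Jx_I.
\end{equation}
It follows that
$$w(y)=2^{\lfloor k/2\rfloor}y,\qquad y\in P\otimes{\textstyle\bigwedge^k}F,$$
is an element of $U$. Let $\cW$ be the two-sided ideal of $U$ generated by
the $w(\hx_I)$ with $|I|=n+1$. Define $P$-linear operators on $U$ by
\begin{equation}\label{omega}
\Omega_r(a)=\sum_{|I|=r}w(\hx_I)\,\partial_Ia,\qquad
\Pi=\sum_{r=0}^n(-1)^r2^{\nu-\lfloor r/2\rfloor}\Omega_r.
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} $\Omega_r$ acts on $U^k$ as the scalar
$2^{\lfloor r/2\rfloor}\binom kr$.

{\rm(ii)} The square of $w(x_1\wedge\dots\wedge x_k)$ is an element $d_k$ of
$P$. For each prime $p$, it is nonzero in $P/pP$, and if $k\le n$ it is
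nonzero as a function in $\F_p[V^m]$.

{\rm(iii)} $w(\hx_I)\in\cW$ whenever $|I|>n$.

{\rm(iv)} For $z\in P\otimes\bigwedge^{k-1}F$ we have
$$w(z\wedge x_j)=\kappa\,w(z)x_j-(-1)^kw(\theta_jz),$$
where $\kappa=2$ if $k$ is even and $\kappa=1$ if $k$ is odd.
\end{lemma}
\begin{proof}
For (i) and (ii), pass to the field of fractions of $P$ and orthogonalize
the $x_i$ by a unitriangular substitution. This changes neither $\Omega_r$
nor $x_1\wedge\dots\wedge x_k$. For an orthogonal basis, $\hx_I=x_I$, and
$x_I\partial_Ix_J$ is $x_J$ if $I\subseteq J$ and 0 otherwise. This proves
(i). We also get
$$d_k=\pm2^{2\lfloor k/2\rfloor-k}\det(b_{ij})_{i,j\le k}.$$
This lies in $U\cap P_\Q=P$, and it has the value $\pm1$ on the basis of
$V_k$. This proves (ii).

For (iii) use induction on $k=|I|$. Let $k>n+1$, and write
$\hx_I=x_i\wedge\hx_J$. By (\ref{mult}), the element
$x_iw(\hx_J)+(-1)^{k-1}w(\hx_J)x_i$ of $\cW$ is $w(\hx_I)$ if $k$ is even,
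and $2w(\hx_I)$ if $k$ is odd. In the odd case, (i) with $r=1$ also gives
$kw(\hx_I)=\sum_jx_jw(\partial_j\hx_I)\in\cW$.

Finally, (\ref{mult}) gives $z\wedge x_j=zx_j-\frac12(-1)^k\theta_jz$.
Multiply by $2^{\lfloor k/2\rfloor}$ to get (iv).
\end{proof}

We now define the invariants. Let $C(V)$ be the Clifford algebra of $V$.
There is a ring homomorphism
$$U\to\Z[V^m]\otimes C(V),\qquad a\mapsto\ov a,$$
taking $x_i$, $q_i$, $b_{ij}$ to $v_i$, $q(v_i)$, $b(v_i,v_j)$. Over $\Q$ it
respects exterior degrees, so it is zero on $\cW$. Let $\tp:C(V)\to\Z$ be
the linear map which takes a product of $n$ vectors to their determinant and
is zero on shorter products. Put
$$\omega=(2e_1f_1-1)\cdots(2e_\nu f_\nu-1)\,e_0\in C(V),$$
omitting $e_0$ if $n$ is even. Then $\omega^2=1$, and $\omega$ is $2^\nu$
times the exterior product of the basis of $V$. In particular,
multiplication by $\omega$ takes $\bigwedge^kV_\Q$ to
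$\bigwedge^{n-k}V_\Q$. Define $P$-linear maps from $U$ to $\Z[V^m]$ by
$$\tau(a)=\tp(\omega\ov a),\qquad\delta(a)=\tp(\ov a).$$
Then $\tau(1)=2^\nu$, and $\tau$ is zero on $U^k$ for $k\ne0$. If $|I|=n$,
then $\delta(\hx_I)$ is the determinant $\det v_I$ of the vectors indexed by
$I$, and $\delta$ is zero on $U^k$ for $k\ne n$. Hence $\tau(U)\subseteq R$
and $\delta(U)\subseteq D$. From (\ref{wick}),
\begin{equation}\label{values}
\tau(x_I)=2^{\nu-|I|/2}\,\ov{\Pf_I},\qquad
\sum_J\delta(x_J)\partial_J=\Delta\exp(\beta/2),
\end{equation}
where $\Delta=\sum_{|I|=n}(\det v_I)\partial_I$. (For the second equation,
apply both sides to $\hx_J$ and take the part of exterior degree 0.) By
Lemma \ref{basic}(i),
\begin{equation}\label{fierz}
\ov{\Pi a}=\tau(a),\qquad\ov{\Omega_na}=\delta(a)\,\omega.
\end{equation}

Finally, put $\sigma=\delta$ if $n$ is odd, and $\sigma=(\tau+\delta)/2$ if
$n$ is even. In the even case $(1+\omega)/2$ lies in $C(V)$. So in both
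cases $\sigma(U)\subseteq S$.

\section{Straightening in the Clifford Algebra}

All partitions have at most $m$ parts. For a partition $\la$ with column
lengths $\la_1',\la_2',\dots$, put
$$\Lambda_\la={\textstyle\bigwedge^{\la_1'}}F\otimes
{\textstyle\bigwedge^{\la_2'}}F\otimes\cdots.$$
A tableau $T$ of shape $\la$, with entries in $\{1,\dots,m\}$, is
{\em standard} if its columns $T_1,T_2,\dots$ increase strictly and its rows
increase weakly. We identify it with
$\hx_{T_1}\otimes\hx_{T_2}\otimes\cdots\in\Lambda_\la$. Let $T^\la$ be the
tableau whose $i$-th row is filled with $i$. For $1\le r\le k$ define
\begin{equation}\label{box}
\begin{gathered}
\square_r:{\textstyle\bigwedge^{\ell+r}}F\otimes{\textstyle\bigwedge^{k-r}}F
\to{\textstyle\bigwedge^\ell}F\otimes{\textstyle\bigwedge^k}F,\\
z\otimes y\mapsto\sum_{|I|=r}\partial_Iz\otimes(\hx_I\wedge y).
\end{gathered}
\end{equation}
The {\em Schur module} $L_\la$ is the quotient of $\Lambda_\la$ by the images
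of the $\square_r$, taken for all pairs of adjacent columns. We use three
known facts about it.
\begin{enumerate}
\item[(L1)] The standard tableaux of shape $\la$ are a $\Z$-basis of $L_\la$
[ABW, II.2.16].
\item[(L2)] Over any field $K$, every nonzero submodule of the dual Weyl
module $K\otimes L_\la$ contains $T^\la$ [J, II.2.3].
\item[(L3)] Over $\Q$, $L_\la$ is irreducible and occurs once in
$\Lambda_\la$. The other constituents $L_\mu$, and the other dominant weights
$\mu$ of $\Lambda_\la$, satisfy $\mu\lhd\la$ in the dominance order.
\end{enumerate}

\begin{lemma}\label{short}
If $\ell<k$, the images of the maps {\rm(\ref{box})} span
$\bigwedge^\ell F\otimes\bigwedge^kF$.
\end{lemma}
\begin{proof}
The group $SL_2$ acts on
$\bigwedge F\otimes\bigwedge F=\bigwedge(F\oplus F)$. The given summand has
weight $\ell-k$, and $\square_r$ is, up to sign, the $r$-th divided power of
the lowering operator. If the lemma failed, then modulo some prime the dual
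module would have a nonzero vector of weight $k-\ell>0$ killed by all these
divided powers. But a lowest weight of a finite-dimensional $SL_2$-module is
never positive.
\end{proof}

Fix a total order $<$ on partitions which compares sizes first and refines
the dominance order for each size.

\begin{lemma}\label{lattice}
Let $W$ be a graded $GL(F)$-module whose homogeneous components are free
abelian groups of finite rank. Suppose that $W_\Q$ is the direct sum of the
$(L_\la)_\Q$, each taken once, for $\la$ in a set $\cP$. Suppose that for each
$\la\in\cP$ there is a homomorphism $\phi_\la:\Lambda_\la\to W$ such that
$\phi_\la(T^\la)\notin pW$ for every prime $p$. Let $W_{\le\la}$ and
$W_{<\la}$ be the sums of the images of the $\phi_\mu$ with $\mu\le\la$ and
$\mu<\la$. Then $\phi_\la$ induces an isomorphism
$L_\la\cong W_{\le\la}/W_{<\la}$, and the $\phi_\la(T)$, for $\la\in\cP$ and
$T$ standard, are a basis of $W$.
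\end{lemma}
\begin{proof}
Assume inductively that we have the isomorphisms for $\mu<\la$, and that
$W/W_{<\la}$ is torsion-free. Over $\Q$ this quotient contains no $L_\mu$ with
$\mu<\la$. So by (L3), $\phi_\la$ induces a map $L_\la\to W/W_{<\la}$. The
weight $\la$ does not occur in $W_{<\la}$, so the image of $T^\la$ is nonzero
modulo every prime. By (L2) the map is injective modulo every prime. Hence it
is injective and its cokernel $W/W_{\le\la}$ is torsion-free. This completes
the induction. In each degree the last cokernel is torsion-free of rank 0, so
it is zero. Now use (L1).
\end{proof}

We apply this to $W=M\otimes_PU$, where $M$ is $P$, $R$ or $D$. The classical
theory over $\Q$ (see [W] and [P2, Chapter 11]) gives the following. The
$P_\Q$-module $R_\Q$ is generated by 1, and $D_\Q$ is generated by the
$\det v_I$. Each $M_\Q$ is a multiplicity-free sum of Schur modules $L_\mu$.
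For $P$, the $\mu$ are the partitions with even parts; for $R$, they are those
with even parts and at most $n$ parts; for $D$, they are those with exactly
$n$ parts, all odd.

By Pieri's rule, $(L_\mu)_\Q\otimes\bigwedge F$ is the sum of the
$(L_\la)_\Q$ with all $\la_i-\mu_i\in\{0,1\}$. Therefore
$(M\otimes_PU)_\Q=M_\Q\otimes\bigwedge F$ is multiplicity-free. The set
$\cP_M$ of partitions which occur in it is the set of all partitions for
$M=P$, while
$$\cP_R=\{\la:\la_2'\le n\},\qquad\cP_D=\{\la:\la_2'\le n\le\la_1'\}.$$

For $y\in\bigwedge^kF$ define elements of $(M\otimes_PU)_\Q$ by
$$w_P(y)=w(y),\qquad w_R(y)=2^{\min(\nu,\lfloor k/2\rfloor)}y,\qquad
w_D(y)=\Delta y.$$
For $\la\in\cP_M$ put
$$\phi_\la(y_1\otimes y_2\otimes y_3\otimes\cdots)
=w_M(y_1)\,w(y_2)\,w(y_3)\cdots.$$
These maps commute with $GL(F)$.

\begin{prop}\label{standard}
For $M=P$, $R$ or $D$, the maps $\phi_\la$, $\la\in\cP_M$, take values in
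$M\otimes_PU$ and satisfy the hypotheses of Lemma {\rm\ref{lattice}}.
\end{prop}
\begin{proof}
Let $|I|=k$ and $h=\min(\nu,\lfloor k/2\rfloor)$. By (\ref{wick}), the
coefficient of $x_{I-J}$ in $w_R(\hx_I)$ is $\pm2^{h-|J|/2}\ov{\Pf_J}$. This
either lies in the image $\ov P$ of $P$ or equals $\pm\tau(x_J)$. We have
$w_D(\hx_I)=\Delta\exp(-\beta/2)x_I$, so by (\ref{values}) the coefficient of
$x_{I-J}$ in $w_D(\hx_I)$ is $\pm\delta(x_J)$. This proves the first
assertion.

Now let $I=\{1,\dots,k\}$. One coefficient of $w_R(\hx_I)$ is
$\pm\ov{\Pf_{\{1,\dots,2h\}}}$, which has the value $\pm1$ at
$e_1,f_1,\dots,e_h,f_h$. If $k\ge n$, one coefficient of $w_D(\hx_I)$ is
$\pm\det(v_1,\dots,v_n)$. Thus the first factor of $\phi_\la(T^\la)$ is
nonzero in $\F_p[V^m]\otimes_PU$. Each of the other factors comes from a
column of length at most $n$. By Lemma \ref{basic}(ii) its square is a nonzero
element of the domain $\F_p[V^m]$, so multiplication by it is injective. Hence
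$\phi_\la(T^\la)$ is nonzero modulo $p$. For $M=P$, apply the last argument to
all the factors, in $U/pU$.
\end{proof}

\begin{cor}\label{generation}
We have $R=\ov P+\tau(U)$, $D=\delta(U)$ and $S=R+\sigma(U)$.
\end{cor}
\begin{proof}
We have just seen that the basis elements $\phi_\la(T)$ of $R\otimes_PU$ have
all their coefficients in the $P$-module $\ov P+\tau(U)$. The same is then
true of $f\otimes1$, for any $f\in R$. The proof for $D$ is identical. If $n$
is odd, $R$ and $D$ are the even and odd parts of $S$. If $n$ is even and
$f\in S$, then $f-gf\in D$, so for some $a\in U$ we have
$f-gf=\delta(a)=\sigma(a)-g\sigma(a)$. Then $f-\sigma(a)\in R$.
\end{proof}

\section{Main Technical Result}

In this section we find the kernels of $\tau$ and $\delta$. Put
$c_r=2^{\lfloor r/2\rfloor}\binom nr$. Let $Z_\tau$ be the $P$-submodule of
$U$ generated by $\cW$, the odd elements, and all
$$x_ia-ax_i,\qquad\Omega_ra\qquad(a\in U,\ r\ge1).$$
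Let $Z_\delta$ be the $P$-submodule generated by $\cW$, the $x_I$ with
$|I|<n$, and all
$$\theta_ia,\qquad\Omega_ra-c_ra\qquad(a\in U,\ r\ge1).$$
For $a$ odd, $x_ia-ax_i=2x_i\wedge a$ has no component in $U^0$. For any $a$,
the element $\ov{\theta_ia}$ is a contraction of $\ov a$, so it has no
component of exterior degree $n$. With Lemma \ref{basic}(i), this shows that
$\tau(Z_\tau)=0$ and $\delta(Z_\delta)=0$.

\begin{example}
The element $b_{12}x_3x_4-b_{34}x_1x_2$ is in the kernel of $\tau$. We have
\begin{align*}
x_1\cdot x_2x_3x_4-x_2x_3x_4\cdot x_1
 &=2x_1x_2x_3x_4-b_{12}x_3x_4+b_{13}x_2x_4-b_{14}x_2x_3,\\
x_1x_3x_4\cdot x_2-x_2\cdot x_1x_3x_4
 &=2x_1x_2x_3x_4-b_{12}x_3x_4-b_{23}x_1x_4+b_{24}x_1x_3,\\
\Omega_1(x_1x_2x_3x_4)
 &=4x_1x_2x_3x_4-b_{12}x_3x_4+b_{13}x_2x_4-b_{14}x_2x_3\\
 &\qquad-b_{23}x_1x_4+b_{24}x_1x_3-b_{34}x_1x_2.
\end{align*}
Subtracting the first two from the third shows that it lies in $Z_\tau$.
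\end{example}

Let $E=\End_P(U)$, and regard $U$ as a subring of $E$ by left multiplication.
We have $\partial_Ix_I=1$, and $\partial_Ix_J=0$ unless $I\subseteq J$. So
each element of $E$ is uniquely of the form $\sum_Ia_I\partial_I$ with
$a_I\in U$. Let $E_r$ be the set of such sums over $|I|\le r$. For $a\in U$
homogeneous, $\partial_i\circ a=\pm a\circ\partial_i+\partial_i(a)$, so
$E_rE_s\subseteq E_{r+s}$. Let $G=\gr E$ be the associated graded ring, and
write $\xi_i$, $\xi_I$ for the symbols of $\partial_i$, $\partial_I$. Then
$G=\bigoplus_IU\xi_I$, and the $\xi_i$ anticommute with each other and with the
$x_j$. Both $E$ and $G$ are also graded by degree, with $\partial_i$ and
$\xi_i$ of degree $-1$.

Define elements of $G$ by
$$\vartheta_j=\sum_ib_{ij}\xi_i,\qquad
\rho_r(y)=\sum_{|I|=r}w(\hx_I\wedge y)\,\xi_I
\quad\bigl(y\in P\otimes{\textstyle\bigwedge}F\bigr).$$
Thus $\vartheta_j$ is the symbol of $\theta_j$, and $\rho_r(1)$ is the symbol
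of $\Omega_r$.

\begin{lemma}\label{symbols}
Let $\cJ$ be a right ideal of $G$ which contains all $\vartheta_j$, and
$\rho_r(1)$ for all $r\ge1$. Then $\rho_r(y)\in\cJ$ for all $y$ and all
$r\ge1$.
\end{lemma}
\begin{proof}
We use induction on the exterior degree of $y$. Apply Lemma \ref{basic}(iv) to
$z=\hx_I\wedge y$, for which
$$\theta_jz=(\theta_j\hx_I)\wedge y+(-1)^r\hx_I\wedge\theta_jy.$$
Multiply by $\xi_I$ and sum over $I$. Since
$$\sum_{|I|=r}\partial_i\hx_I\otimes\xi_I
=\sum_{|J|=r-1}\hx_J\otimes\xi_J\xi_i,$$
the result is
$$\rho_r(y\wedge x_j)=\pm\kappa\,\rho_r(y)x_j\pm\rho_{r-1}(y)\vartheta_j
\pm\rho_r(\theta_jy).$$
The first and third terms are in $\cJ$ by induction. The second is
$\pm\vartheta_j\rho_{r-1}(y)$, so it is in $\cJ$ as well.
\end{proof}

For $z\in\bigwedge F$ there is a unique integral combination of the
$\partial_I$ which takes $x_1\wedge\dots\wedge x_m$ to $z$. Let $\eta_z$ be
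the same combination of the $\xi_I$, and write
$$[z:a]=a\,\eta_z\in G,\qquad a\in U.$$
Then $z\otimes a\mapsto[z:a]$ is an additive isomorphism from
$\bigwedge F\otimes U$ to $G$ which lowers degrees by $m$, and
$\eta_{\partial_Iz}=\xi_I\eta_z$. For a standard tableau $T$ put
$$[T]=[\hx_{T_1}:w(\hx_{T_2})\,w(\hx_{T_3})\cdots].$$

\begin{lemma}\label{straighten}
Let $\cJ$ be as in Lemma {\rm\ref{symbols}}, and suppose that it contains
$w(\hx_I)$ whenever $|I|>n$. Then $G/\cJ$ is spanned over $\Z$ by the $[T]$
with $T$ standard of shape in $\cP_R$. If $\cJ$ also contains $\xi_I$ whenever
$|I|>m-n$, then the shapes in $\cP_D$ suffice.
\end{lemma}
\begin{proof}
Multiply $\rho_r(y)$ on the right by $a\eta_z$, with $a$ homogeneous. By Lemma
\ref{symbols},
\begin{equation}\label{garnir}
\sum_{|I|=r}[\partial_Iz:w(\hx_I\wedge y)\,a]\in\cJ,\qquad r\ge1.
\end{equation}
Use the filtration of $U$ given by Proposition \ref{standard} for $M=P$. Fix
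$\ell$ with $0\le\ell\le m$. We show by induction on $\mu$ that, modulo $\cJ$,
the group $[\bigwedge^\ell F:U_{\le\mu}]$ lies in the span of the stated
elements. Consider the map
$${\textstyle\bigwedge^\ell}F\otimes\Lambda_\mu\to
G\big/\bigl(\cJ+[{\textstyle\bigwedge^\ell}F:U_{<\mu}]\bigr),\qquad
z\otimes u\mapsto[z:\phi_\mu(u)].$$
It is zero on the images of the $\square_r$ for two adjacent columns of $\mu$,
because $U_{\le\mu}/U_{<\mu}\cong L_\mu$. By (\ref{garnir}), it is also zero
on the images of the $\square_r$ for the pair formed by $\bigwedge^\ell F$ and
the first column of $\mu$.

If $\mu_1'>\ell$, the map is zero by Lemma \ref{short}. If $\mu_1'>n$, it is
zero by the hypothesis on $\cJ$. Otherwise it factors through $L_\la$, where
$\la\in\cP_R$ has column lengths $\ell,\mu_1',\mu_2',\dots$. By (L1) its image
is then spanned by the $[T]$ with $T$ standard of shape $\la$. This completes
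the induction. Under the last hypothesis,
$[\bigwedge^\ell F:U]\subseteq\cJ$ for $\ell<n$, so only $\la_1'\ge n$ is
needed.
\end{proof}

\begin{theorem}\label{kernel}
The kernel of $\tau$ is $Z_\tau$, and the kernel of $\delta$ is $Z_\delta$.
\end{theorem}
\begin{proof}
Let $\cK$ be the set of $\psi\in E$ with $\psi(U)\subseteq Z_\tau$. This is a
right ideal, homogeneous for the degree. It contains the $\Omega_r$ with
$r\ge1$, and by Lemma \ref{basic}(iii) it contains the $w(\hx_I)$ with
$|I|>n$. It also contains $\theta_i-2x_i$, since this operator takes an even
element to an odd one, and an odd element $a$ to $ax_i-x_ia$. Therefore
$\cJ=\gr\cK$ satisfies the hypotheses of Lemma \ref{straighten}.

Fix an integer $d$, and let $N$ be the number of standard tableaux with $d$
entries and shape in $\cP_R$. Since $\gr(E/\cK)=G/\cJ$, the component of
degree $d-m$ of $E/\cK$ is generated as an abelian group by $N$ elements. As
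$U$ is free over $P$, the map $\psi\mapsto\tau\psi$ is a surjection
\begin{equation}\label{onto}
E/\cK\to\Hom_P(U,\tau(U)).
\end{equation}
The right side is torsion-free, and $\tau(U)_\Q=R_\Q$. Writing $R_j$ for the
component of degree $j$, we find that the rank of the right side in degree
$d-m$ is
$$\sum_I\operatorname{rank}R_{d-m+|I|}=\sum_J\operatorname{rank}R_{d-|J|}
=\operatorname{rank}(R\otimes_PU)_d=N.$$
A surjection from an abelian group with $N$ generators onto $\Z^N$ is
injective. So (\ref{onto}) is an isomorphism. Now suppose that $\tau(a)=0$.
Let $\psi\in E$ take 1 to $a$ and the other $x_I$ to 0. Then $\tau\psi=0$, so
$\psi\in\cK$ and $a\in Z_\tau$.

For $\delta$, define $\cK$ using $Z_\delta$. It contains the $\theta_i$, the
$\Omega_r-c_r$ with $r\ge1$, and the $w(\hx_I)$ with $|I|>n$. It also contains
$\partial_I$ for $|I|>m-n$, whose image is spanned by monomials $x_J$ with
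$|J|<n$. The argument above now applies with $D$ and $\cP_D$ in place of $R$
and $\cP_R$.
\end{proof}

\section{$O(n)$-Relations}

We know that $R=\ov P+\tau(U)$, and we have a presentation of $\tau(U)$. It
remains to see how the two terms meet. Let $\fa$ be the ideal of $P$ generated
by the elements $2^{\nu-|I|/2}\Pf_I$ with $|I|$ even and $|I|\le n$. Then
$2^\nu\in\fa$, and $\ov\fa\subseteq\tau(U)$.

\begin{lemma}\label{meet}
If $f\in P$ and $\ov f\in\tau(U)$, then $f\in\fa$.
\end{lemma}
\begin{proof}
It is enough to show that $f\in\fa+2^jP$ implies $f\in\fa+2^{j+1}P$, for
$0\le j<\nu$. Subtracting an element of $\fa$, we may suppose that $f=2^jf'$.
Let $h=\nu-j-1$, and restrict all the vectors to $V_{2h+1}\subset V$. By
(\ref{values}), $\tau$ restricts to $2^{j+1}$ times the corresponding map for
$V_{2h+1}$. Hence $f'$ is zero as an element of $\F_2[V_{2h+1}^m]$.

Let $K$ be the algebraic closure of $\F_2$. A quadratic form on $K^m$ whose
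polar form has rank at most $2h$ is the sum of $h$ products of two linear
forms and one square. So it is pulled back from $K\otimes V_{2h+1}$. Thus $f'$
vanishes on the zero set of the Pfaffians $\Pf_I$, $|I|=2h+2$. These generate
a prime ideal of $K\otimes P$, by [DP, \S6]. It follows that, modulo $2P$,
$f'$ is a $P$-linear combination of these Pfaffians. Since $2^j\Pf_I\in\fa$
for $|I|=2h+2$, we get $f\in\fa+2^{j+1}P$.
\end{proof}

Introduce a variable $t_I$ for each set $I$ of even size. Let
$t:U\to P[t_I]$ be the $P$-linear map which takes $x_I$ to $t_I$ if $|I|$ is
even, and to 0 if $|I|$ is odd. Recall that $w(\hx_I)$, $\Omega_r$ and $\Pi$
are given explicitly by (\ref{wick}) and (\ref{omega}). Here is the second
fundamental theorem.

\begin{theorem}\label{main}
The homomorphism of $P$-algebras $P[t_I]\to\Z[V^m]^{O(n)}$ taking $t_I$ to
$\tau(x_I)$ is surjective. Its kernel is generated by the following relations,
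in which $a$ and $c$ run over the monomials $x_J$:
\begin{align}
t_I&=2^{\nu-|I|/2}\Pf_I,&&|I|\le n\text{ even};\tag{R1}\\
t(x_ia)&=t(ax_i),&&1\le i\le m;\tag{R2}\\
t(\Omega_ra)&=0,&&1\le r\le m;\tag{R3}\\
t\bigl(w(\hx_I)\,a\bigr)&=0,&&|I|=n+1;\tag{R4}\\
t(a)\,t(c)&=t\bigl(\Pi(a)\,c\bigr),&&a,c\text{ even}.\tag{R5}
\end{align}
As a $P$-module, the ring of invariants is generated by $1$ and the $t_I$, with
defining relations {\rm(R1)--(R4)}.
\end{theorem}
\begin{proof}
Surjectivity is Corollary \ref{generation}. We have seen that $\tau$ satisfies
(R1)--(R4). By (\ref{fierz}),
$$\tau(\Pi(a)c)=\tp(\omega\,\tau(a)\,\ov c)=\tau(a)\tau(c),$$
so it satisfies (R5).

Using (R5), any polynomial in the $t_I$ can be reduced to the form $f+t(a)$,
with $f\in P$ and $a\in U$. Both remaining statements will follow if we show
that such an element, when it maps to 0, is a $P$-linear combination of the
relations (R1)--(R4). In that case $\ov f=-\tau(a)$, so $f\in\fa$ by Lemma
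\ref{meet}. Using (R1), we may then change $a$ and assume that $f=0$. Now
$\tau(a)=0$, so $a\in Z_\tau$ by Theorem \ref{kernel}.

Relation (R2) allows factors to be moved from the left end of a product to the
right end. So (R2) and (R4) imply that $t$ is zero on the two-sided ideal
$\cW$. With (R3), they imply that $t$ is zero on $Z_\tau$.
\end{proof}

\begin{remark}
If 2 is inverted, (R1) and (R2) give $t_I=2^{\nu-|I|/2}\Pf_I$ for every $I$.
Then (R4), with $a=x_J$ and $|J|=n+1$, says that
$\det(b_{ij})_{i\in I,j\in J}=0$. These are Weyl's relations.
\end{remark}

\section{Base Change and Characteristic 2}

For a commutative ring $A$, put $A[V^m]=A\otimes\Z[V^m]$. The next lemma is a
standard application of good filtrations, combined with Corollary
\ref{generation}.

\begin{lemma}\label{base}
We have $A[V^m]^{SO(n)}=A\otimes S$ and $A[V^m]^{O(n)}=A\otimes R$.
\end{lemma}
\begin{proof}
We first show that, for a field $K$, the dimension of each homogeneous
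component of $K[V^m]^{SO(n)}$ is independent of $K$. If $n\le2$, then $SO(n)$
is a split torus and this is clear. If $n\ge3$, the projective quadric $q=0$ is
the quotient of $SO(n)$ by a parabolic subgroup. The components of $K[V]/(q)$
are spaces of sections of line bundles on it, so they are dual Weyl modules.
Thus the powers of $(q)$ give a good filtration of each component of $K[V]$. By
[J, II.4.21], each component of $K[V^m]$ has a good filtration. The dimension of
its space of invariants is the number of trivial factors [J, II.4.16], and this
is determined by the character.

The group $S$ is the kernel of the map
$$\gamma:\Z[V^m]\to\Z[V^m]\otimes\Z[SO(n)]$$
obtained by subtracting $f\mapsto f\otimes1$ from the coaction. By the first
paragraph, the map induced by $\gamma$ on $\Z[V^m]/S$ is injective modulo every
prime. The target is torsion-free, so the cokernel is torsion-free, hence flat.
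Therefore the kernel of $A\otimes\gamma$ is $A\otimes S$.

If $n$ is odd, the $O(n)$-invariants are the even part $A\otimes R$ of
$A\otimes S$. If $n$ is even, they are the kernel of $1-g$ on $A\otimes S$. On
$S$ itself, $1-g$ has kernel $R$, and its image is $D$ by Corollary
\ref{generation}. Since $D$ and $S/D$ are torsion-free, the kernel on
$A\otimes S$ is $A\otimes R$.
\end{proof}

\begin{theorem}\label{any-ring}
For any commutative ring $A$, the ring $A[V^m]^{O(n)}$ is the quotient of
$A\otimes P[t_I]$ by the relations {\rm(R1)--(R5)}. As a module over
$A\otimes P$ it is generated by $1$ and the $t_I$, with defining relations
{\rm(R1)--(R4)}.
\end{theorem}
\begin{proof}
Tensor the presentations of Theorem \ref{main} with $A$, and apply Lemma
\ref{base}.
\end{proof}

The same presentation holds for any quadratic $A$-module which becomes
isometric to $A'\otimes V$ over a faithfully flat extension $A'$. Indeed, two
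isometries differ by a point of $O(n)$. So the identification of the rings of
invariants does not depend on the isometry, and it descends to $A$.

Theorem \ref{any-ring} also applies to tensor space. If $n$ is even, or 2 is a
unit in $A$, then $A\otimes V$ is self-dual, and
$\End_{O(n)}(A\otimes V^{\otimes r})$ is the space of multilinear invariants of
$m=2r$ vectors. It is spanned by the Brauer diagrams, which are the multilinear
monomials in the $b_{ij}$, and by the products of one $t_I$ with a Brauer
diagram on the complement of $I$. The multilinear multiples of (R1)--(R4) by
monomials in the $b_{ij}$ span all the linear relations among these elements.

In characteristic 2 the operators $w$, $\Omega_r$ and $\Pi$ can be removed from
the statement.

\begin{cor}\label{char2}
Suppose that $2=0$ in $A$. Then $A[V^m]^{O(n)}$ is generated by the $q_i$, the
$b_{ij}$, and the $t_I$ with $|I|$ even and $|I|>n$. Put $t_I=\Pf_I$ if
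$|I|=2\nu$, and $t_I=0$ if $|I|$ is odd or less than $2\nu$. Then the following
are defining relations:
\begin{align}
&\sum_{j\in I}b_{ij}\,t_{I-\{j\}}=0,&&\text{all $i$ and $I$};\label{c1}\\
&\sum_{J\subseteq I,\ |J|=2r}\Pf_J\,t_{I-J}=0,
 &&\text{all $I$ and $r\ge1$};\label{c2}\\
&t_It_H=\sum_{J\subseteq I,\ |J|=2\nu}\Pf_J\,t(x_{I-J}x_H),
 &&|I|,|H|\text{ even};\label{c3}
\end{align}
and, only when $n$ is even,
\begin{equation}\label{c4}
\sum_{i\in I}\Pf_{I-\{i\}}\,t(x_ix_H)=0,\qquad|I|=n+1,\text{ all }H.
\end{equation}
\end{cor}
\begin{proof}
We reduce (R1)--(R5) modulo 2. Relation (R1) gives the stated values of $t_I$.
Since $x_ia-ax_i=\theta_ia$, relation (R2) becomes (\ref{c1}). Taking
$|I|=2\nu+1$ in (\ref{c1}) shows that the Pfaffians of size $2\nu+2$ vanish.

By (\ref{wick}), $w(\hx_I)$ becomes $\Pf_I$ if $|I|$ is even, and
$\sum_{i\in I}\Pf_{I-\{i\}}x_i$ if $|I|$ is odd. So (R4) is (\ref{c4}) for even
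$n$, and is redundant for odd $n$. It also follows that
$$\Omega_{2r}=\sum_{|J|=2r}\Pf_J\partial_J,\qquad
\Omega_{2r+1}=\Omega_1\Omega_{2r}.$$
The $\Omega_r$ commute, by Lemma \ref{basic}(i), and
$\Omega_1x_I=|I|x_I-\beta x_I$ by (\ref{wick}). So on even elements we have,
modulo 2,
$$\Omega_{2r+1}=\Omega_{2r}\beta=(r+1)\Omega_{2r+2}.$$
Therefore (R3) is equivalent to (\ref{c2}). Finally, $\Pi$ becomes
$\Omega_{2\nu}$ for even $n$, and $\Omega_{2\nu}+\Omega_{2\nu+1}$ for odd $n$.
The extra term contributes only multiples of Pfaffians of size $2\nu+2$. So
(R5) may be replaced by (\ref{c3}).
\end{proof}

\begin{cor}
Over any commutative ring, the relations among the $q_i$, $b_{ij}$ and $t_I$ are
generated by relations of degree at most $2$ in each vector, hence of total
degree at most $2m$. Over a field of characteristic $2$, with $n\ge2$, the
generators in Corollary {\rm\ref{char2}} are minimal, and the bound $2m$ is
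attained for every even $m>n$.
\end{cor}
\begin{proof}
The first statement is read off from (R1)--(R5). If $n\ge2$, each term in
(\ref{c1})--(\ref{c4}) is a product of at least two generators, so the
generators are minimal. (The indecomposability of the $t_I$ is due to [DF2].)
Setting all $q_i$ and $b_{ij}$ equal to 0 maps the ideal of relations onto the
square of the ideal generated by the $t_I$, $|I|>n$. For even $m>n$ this square
has a minimal generator $t_{\{1,\dots,m\}}^2$ of degree $2m$.
\end{proof}

\begin{remark}
The family (\ref{c2}) is not a consequence of the others. Let $n\ge4$,
$m=2\nu+4$ and $I=\{1,\dots,m\}$. Given a polynomial in the generators, add the
coefficients of the three monomials $b_{ij}t_{I-\{i,j\}}$ with
$1\le i<j\le3$. A relation (\ref{c1}) contains none or two of them. They do not
occur in (\ref{c3}) or (\ref{c4}), or in the product of a generator and a
relation. But (\ref{c2}), with this $I$ and $r=1$, contains all three.
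\end{remark}

\section{The special orthogonal group}

Introduce further variables $s_I$ for $|I|\equiv n\pmod2$. Let $s$ be the
$P$-linear map on $U$ which takes $x_I$ to $s_I$ for these $I$, and to 0 for
the others. Let $\epsilon=1$ if $n$ is even and $\epsilon=0$ if $n$ is odd. For
even $n$, each $c_r$ with $r\ge1$ is even, and
$$\Pi'=\tfrac12(\Pi+\Omega_n)
=\Omega_n+\sum_{r=0}^{n-1}(-1)^r2^{\nu-1-\lfloor r/2\rfloor}\Omega_r$$
is an operator on $U$. So all the relations below have integer coefficients.

\begin{theorem}\label{SO}
Let $A$ be any commutative ring. The map $t_I\mapsto\tau(x_I)$,
$s_I\mapsto\sigma(x_I)$ identifies $A[V^m]^{SO(n)}$ with the quotient of
$A\otimes P[t_I,s_I]$ by {\rm(R1)--(R5)} and the following relations, in which
$a$ and $c$ run over the monomials $x_J$:
\begin{align}
s_I&=\epsilon\,2^{\nu-1-|I|/2}\Pf_I,&&|I|<n;\tag{S1}\\
s(\theta_ia)&=\epsilon\,t(x_ia),&&1\le i\le m;\tag{S2}\\
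s(\Omega_ra)&=c_r\,s(a)-\tfrac12\epsilon c_r\,t(a),&&1\le r\le m;\tag{S3}\\
s\bigl(w(\hx_I)\,a\bigr)&=0,&&|I|=n+1;\tag{S4}\\
t(a)\,s(c)&=s\bigl(\Pi(a)\,c\bigr);\tag{S5}\\
s(a)\,s(c)&=\begin{cases}t\bigl(\Omega_n(a)\,c\bigr),&n\text{ odd},\\
s\bigl(\Pi'(a)\,c\bigr),&n\text{ even}.\end{cases}\tag{S6}
\end{align}
\end{theorem}
\begin{proof}
By Lemma \ref{base} we may take $A=\Z$. The map is surjective by Corollary
\ref{generation}.

Relations (S1)--(S4) hold for $\sigma$, by (\ref{values}) and the equations
$\tau(Z_\tau)=\delta(Z_\delta)=0$. For (S2), note that
$\tau(\theta_ia)=2\tau(x_ia)$. Relation (S5) follows from (\ref{fierz}). So does
(S6) for odd $n$, because $\omega^2=1$. For even $n$, put $e=(1+\omega)/2$. Then
$\sigma(c)=\tp(e\ov c)$ and $e\omega=e$, so
$$e\,\ov{\Pi'a}=\tfrac12e\bigl(\tau(a)+\delta(a)\omega\bigr)=\sigma(a)e.$$
This gives (S6).

Let $\widetilde S$ be the ring defined by all the relations, and let
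$\widetilde R$ be its $P$-subalgebra generated by the $t_I$. By Theorem
\ref{main}, $\widetilde R$ maps isomorphically onto $R$. By (S5) and (S6),
$\widetilde S=\widetilde R+s(U)$. Modulo $\widetilde R$, relation (S2) says that
$s(x_ia)=\pm s(ax_i)$ for homogeneous $a$. So (S4) implies
$s(\cW)\subseteq\widetilde R$. With (S1)--(S3), this shows that
$s(Z_\delta)\subseteq\widetilde R$.

Suppose that $f+s(a)$ maps to 0, where $f\in\widetilde R$. Projecting from
$S_\Q=R_\Q\oplus D_\Q$ to $D_\Q$ gives $\delta(a)=0$. By Theorem \ref{kernel},
$a\in Z_\delta$. So $f+s(a)$ lies in $\widetilde R$, and is therefore zero.
\end{proof}

\end{document}
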